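\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{titlesec}
\usepackage[top=3cm,bottom=3cm,left=3.1cm,right=3.1cm]{geometry}

\titleformat{\section}{\centering\normalfont\scshape}{\thesection.}{0.5em}{}
\titleformat{\subsection}[runin]{\normalfont}{\thesubsection.}{0.5em}{\textbf}[]

\newcommand\blfootnote[1]{\begingroup\renewcommand\thefootnote{}\footnote{#1}\addtocounter{footnote}{-1}\endgroup}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem{Expl}[Lem]{Example}
\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\hfill$\Box$\par\medskip}

\newcommand\supp{\operatorname{supp}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\bt{\mathbf{t}}
\newcommand\bx{\mathbf{x}}
\newcommand\by{\mathbf{y}}
\let\emptyset\varnothing

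\begin{document}

\title{\bf\normalsize\MakeUppercase{A short proof of the Koszul basis theorem for\\ vector-spread strongly stable ideals}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ficarra found an explicit basis for the Koszul homology of a vector-spread strongly stable ideal. We give a short, self-contained proof of this theorem. Each of Ficarra's cycles, originally defined as a sum with recursively determined signs, turns out to be a single wedge product. The Leibniz rule then shows that it is a cycle, and the same computation identifies its image under a connecting homomorphism, which yields the basis.
\blfootnote{\hspace{-0.3cm}\emph{Keywords:} vector-spread ideals, strongly stable ideals, Koszul cycles, linear quotients.}
\end{abstract}

\section*{Introduction}

\textit{Koszul homology} gives concrete representatives for the syzygies of a graded ideal. Let $S=K[x_1,\dots,x_n]$ be a polynomial ring over an arbitrary field and let $\bx=x_1,\dots,x_n$. The dimensions of the spaces $H_i(\bx;S/I)\cong\operatorname{Tor}_i^S(K,S/I)$ are the Betti numbers of $S/I$, and a basis of cycles can serve as the starting point for the minimal free resolution. Aramova and Herzog \cite{AH} recovered the Eliahou--Kervaire resolution \cite{EK} of a stable ideal in this way. The squarefree case is due to Aramova, Herzog and Hibi \cite{AHH}.\smallskip

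Building on the $t$-spread ideals of Ene, Herzog and Qureshi \cite{EHQ}, Ficarra \cite{F} defined \textit{$\bt$-spread strongly stable ideals} for every vector $\bt=(t_1,\dots,t_{d-1})$ of non-negative integers. The entries of $\bt$ are lower bounds for the distances between consecutive indices of a generator. The vectors $(0,\dots,0)$ and $(1,\dots,1)$ correspond to strongly stable and squarefree strongly stable ideals. To a generator $u$ Ficarra attaches a set $\supp_\bt(u)$ and Koszul chains $e(u;\sigma)$, recalled in Definitions \ref{def:gaps} and \ref{def:cycles}, and proves the following \cite[Theorem 3.8]{F}.\medskip

\noindent\textbf{Theorem \ref{thm:main}.} \textit{Let $I\subsetneq S$ be $\bt$-spread strongly stable, and let $i\ge1$. The elements}
$$
e(u;\sigma),\qquad u\in G(I),\quad \sigma\subseteq[\max(u)-1]\setminus\supp_\bt(u),\quad |\sigma|=i-1,
$$
\textit{are cycles, and their classes form a $K$-basis of $H_i(\bx;S/I)$.}\medskip

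The proof in \cite{F} has two long parts. The first establishes recurrences for the $2^{i-1}$-term sums $e(u;\sigma)$ and deduces, by induction and a comparison of signs term by term, that they are cycles. The second computes the homology of every partial sequence $x_j,\dots,x_n$, following chains of cancellations to show that certain cycles are not boundaries. We know of no other proof in the literature.

The closest later work is by Crupi and Ficarra \cite{CF}. Extending a result of \cite{EHQ}, they show that $I$ has \textit{linear quotients}, and they obtain the Betti numbers from the mapping cones of Herzog and Takayama \cite{HT}. This gives the dimension of $H_i(\bx;S/I)$, but it shows neither that the $e(u;\sigma)$ are cycles nor that their classes are independent. Zoromski \cite[Section 6]{Z} constructs bases of one-term cycles for certain ideals with linear quotients, including stable ideals. In our setting such a basis need not exist (Example \ref{ex}).\smallskip

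The new ingredient of the present proof is the factorization
$$
\frac{u}{x_{\max(u)}}\ \bigwedge_{k\in\sigma}\Big(e_k-\frac{x_k}{x_{k^{(u)}}}\,e_{k^{(u)}}\Big)\wedge e_{\max(u)}
$$
of a lift of $e(u;\sigma)$, where $k^{(u)}$ is the first index of $u$ beyond $k$. Each factor in parentheses is a cycle, so the boundary of the product is computed in one line. Modulo the generators preceding $u$, it equals $\pm ue_\sigma$. This one congruence replaces both parts of the original proof: it says that $e(u;\sigma)$ is a cycle, and that the connecting homomorphism which appears when $u$ is adjoined sends the new cycles to a basis. Adjoining the generators one at a time is the method of \cite{HT}, and the colon ideals involved are those found in \cite{CF}. We prove what we need about them, so that only the textbook properties of the Koszul complex are assumed.\smallskip

Section \ref{sec1} fixes the notation. Section \ref{sec2} contains two elementary lemmas on monomials. In Section \ref{sec3} we prove the factorization and the theorem.

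\section{Preliminaries}\label{sec1}

\subsection{Vector-spread ideals.} We write $[a,b]=\{c\in\ZZ:a\le c\le b\}$ and $[b]=[1,b]$. In an expression $u=x_{j_1}\cdots x_{j_\ell}$ the indices are always weakly increasing. For $u\ne1$ we put $\supp(u)=\{j_1,\dots,j_\ell\}$, $\max(u)=j_\ell$ and $u'=u/x_{\max(u)}$. The set of minimal monomial generators of a monomial ideal $I$ is $G(I)$.

Fix $d\ge2$ and $\bt=(t_1,\dots,t_{d-1})\in\ZZ_{\ge0}^{d-1}$. The monomial $u$ is \textit{$\bt$-spread} if $\ell\le d$ and $j_{p+1}\ge j_p+t_p$ for $1\le p<\ell$. An ideal $I$ generated by $\bt$-spread monomials is \textit{$\bt$-spread strongly stable} if it contains every $\bt$-spread monomial of the form $x_b(u/x_a)$, where $u\in I$ is a $\bt$-spread monomial, $a\in\supp(u)$ and $b<a$.

\subsection{Koszul homology.} The Koszul complex $K_\bullet(\bx;S)$ is the exterior algebra over $S$ on $e_1,\dots,e_n$, with the $S$-linear differential determined by $\partial e_k=x_k$ and the Leibniz rule
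$$
\partial(f\wedge g)=\partial f\wedge g+(-1)^{i}f\wedge\partial g,\qquad f\in K_i(\bx;S).
$$
Wedge products indexed by a set are taken in increasing order, the empty product being $1$, and $e_\sigma=\bigwedge_{k\in\sigma}e_k$. For an $S$-module $M$, the homology of $K_\bullet(\bx;M)=K_\bullet(\bx;S)\otimes_SM$ is $H_\bullet(\bx;M)$. If $L$ is the fraction field of $S$, then $K_\bullet(\bx;L)$ satisfies the same Leibniz rule and contains $K_\bullet(\bx;S)$. We use two standard facts; see \cite[Section 1.6]{BH}.

\begin{enumerate}
\item[(K1)] An exact sequence $0\to M'\to M\to M''\to0$ induces a long exact sequence in Koszul homology. The connecting map $\delta:H_i(\bx;M'')\to H_{i-1}(\bx;M')$ is computed by lifting a cycle to $K_i(\bx;M)$, applying $\partial$, and taking the preimage in $K_{i-1}(\bx;M')$.
\item[(K2)] If $A\subseteq[n]$ and $P=(x_k:k\in A)$, then the classes $[e_\sigma]$ with $\sigma\subseteq A$ and $|\sigma|=i$ form a $K$-basis of $H_i(\bx;S/P)$.
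\end{enumerate}
Fact (K2) holds because $K_\bullet(\bx;S/P)$ is the tensor product over $K$ of the exterior algebra on $\{e_k:k\in A\}$, with zero differential, and the Koszul resolution of $K$ over $K[x_k:k\notin A]$.

\section{Gaps and linear quotients}\label{sec2}

\begin{Def}\label{def:gaps}\rm
Let $u=x_{j_1}\cdots x_{j_\ell}\ne1$ be $\bt$-spread. As in \cite{F}, put
$$
\supp_\bt(u):=\bigcup_{p=1}^{\ell-1}[j_p,j_p+t_p-1].
$$
We abbreviate $A(u):=[\max(u)-1]\setminus\supp_\bt(u)$. This set is the disjoint union of the possibly empty intervals
$$
\Gamma_1:=[1,j_1-1],\qquad \Gamma_p:=[j_{p-1}+t_{p-1},\,j_p-1]\quad(2\le p\le\ell),
$$
which we call the \textit{gaps} of $u$. A set $F\subseteq A(u)$ is \textit{sparse} if it has at most one element in each gap.
\end{Def}

For $k\in A(u)$ let $k^{(u)}:=\min\{j\in\supp(u):j>k\}$. If $k\in\Gamma_p$, then $j_q\le k<j_p$ for all $q<p$. Hence $k^{(u)}=j_p$, and two elements of $A(u)$ have the same image under $k\mapsto k^{(u)}$ exactly when they lie in the same gap. For $F\subseteq A(u)$ we set
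$$
u_F:=u\prod_{k\in F}\frac{x_k}{x_{k^{(u)}}}\in L.
$$
When $F$ is sparse, $u_F$ is the monomial obtained from $u$ by lowering $j_p$ to the element of $F\cap\Gamma_p$, whenever there is one.\smallskip

From here on, $I\subsetneq S$ is a $\bt$-spread strongly stable ideal. The first lemma is well known.

\begin{Lem}\label{lem:lower}
Let $v=x_{a_1}\cdots x_{a_r}$ and $w=x_{b_1}\cdots x_{b_r}$ be $\bt$-spread, with $b_p\le a_p$ for all $p$. If $v\in I$, then $w\in I$.
\end{Lem}
\begin{proof}
Lower the indices one at a time, from left to right. Each intermediate monomial $x_{b_1}\cdots x_{b_p}x_{a_{p+1}}\cdots x_{a_r}$ is $\bt$-spread, since $a_{p+1}\ge a_p+t_p\ge b_p+t_p$. So no step leaves $I$.
\end{proof}

List $G(I)$ by increasing degree, and within each degree by increasing sum of the indices $j_1+\dots+j_\ell$, breaking ties arbitrarily. For $u\in G(I)$, let $I_{<u}$ be the ideal generated by the elements listed before $u$. Part (b) below is the counterpart for this order of \cite[Theorem 2.2 and Corollary 2.3]{CF}, and its proof adapts the argument given there.

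\begin{Lem}\label{lem:colon}
Let $u=x_{j_1}\cdots x_{j_\ell}\in G(I)$. Then
\begin{enumerate}
\item[\textup{(a)}] $u_F\in I_{<u}$ for every non-empty sparse set $F\subseteq A(u)$;
\item[\textup{(b)}] $I_{<u}:u=(x_k:k\in A(u))$.
\end{enumerate}
\end{Lem}
\begin{proof}
(a) Let $b_p$ be the element of $F\cap\Gamma_p$ if there is one, and $j_p$ otherwise. Then $b_p\le j_p$ and $b_{p+1}\ge j_p+t_p\ge b_p+t_p$. So $u_F=x_{b_1}\cdots x_{b_\ell}$ is $\bt$-spread, and it lies in $I$ by Lemma \ref{lem:lower}. A minimal generator dividing $u_F$ either has degree less than $\ell$, or is $u_F$ itself, whose index sum is smaller than that of $u$. In both cases it precedes $u$.\smallskip

(b) For $k\in A(u)$, part (a) gives $x_ku=x_{k^{(u)}}u_{\{k\}}\in I_{<u}$. For the other inclusion, let $v=x_{a_1}\cdots x_{a_r}\in G(I)$ precede $u$, so that $r\le\ell$. We must find $k\in A(u)$ such that $x_k$ divides $v/\gcd(u,v)$.

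There is $p\le r$ with $a_p<j_p$. Otherwise Lemma \ref{lem:lower} gives $x_{j_1}\cdots x_{j_r}\in I$, which forces $r=\ell$ because $u\in G(I)$; but then $v\ne u$ would have a larger index sum than $u$. Take the least such $p$ and put $k=a_p$. If $p>1$, then $k\ge a_{p-1}+t_{p-1}\ge j_{p-1}+t_{p-1}$. Thus $k\in\Gamma_p$ in every case. Moreover, if $j_q=k$, then $q<p$ and $k=j_q\le a_q\le a_p=k$. So the index $k$ occurs in $v$ at every position where it occurs in $u$, and also at position $p$. Hence $x_k$ divides $v/\gcd(u,v)$.
\end{proof}

\section{Koszul cycles as wedge products}\label{sec3}

We first recall \cite[Definition 3.3]{F} in our notation.

\begin{Def}\label{def:cycles}\rm
Let $u\in G(I)$ and $F\subseteq\sigma\subseteq A(u)$. Put $u(\sigma;\emptyset):=0$. If $F\ne\emptyset$, let $c=\max(\sigma)$ and $D=\{k\in\sigma:k^{(u)}=c^{(u)}\}$, and put
\begin{equation}\label{eq:signs}
u(\sigma;F):=\begin{cases}
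u(\sigma\setminus\{c\};F)+|F|&\text{if }c\notin F,\\
u(\sigma\setminus D;F\setminus D)+(|D|-1)(|F|+1)+1&\text{if }c\in F.
\end{cases}
\end{equation}
Writing $e_{F^{(u)}}=\bigwedge_{k\in F}e_{k^{(u)}}$, set
$$
E(u;\sigma):=\sum_{F\subseteq\sigma}(-1)^{u(\sigma;F)}\,\frac{u_F}{x_{\max(u)}}\ e_{\sigma\setminus F}\wedge e_{F^{(u)}}\wedge e_{\max(u)}.
$$
A summand vanishes unless the indices $k^{(u)}$, $k\in F$, are distinct and different from $\max(u)$, in which case its coefficient lies in $S$. Thus $E(u;\sigma)\in K_{|\sigma|+1}(\bx;S)$. The element $e(u;\sigma)$ is the image of $E(u;\sigma)$ in $K_{|\sigma|+1}(\bx;S/I)$.
\end{Def}

For fixed $u$, and for $k\in A(u)$ and $\sigma\subseteq A(u)$, consider the elements
$$
\theta_k:=e_k-\frac{x_k}{x_{k^{(u)}}}\,e_{k^{(u)}},\qquad \theta_\sigma:=\bigwedge_{k\in\sigma}\theta_k
$$
of $K_\bullet(\bx;L)$. The next lemma says that (\ref{eq:signs}) just records the signs that arise when $\theta_\sigma$ is multiplied out.

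\begin{Lem}\label{lem:product}
For $u\in G(I)$ and $\sigma\subseteq A(u)$,
\begin{equation}\label{eq:expand}
u\,\theta_\sigma=\sum_{F\subseteq\sigma\ \textup{sparse}}(-1)^{u(\sigma;F)}\,u_F\ e_{\sigma\setminus F}\wedge e_{F^{(u)}}.
\end{equation}
Consequently $E(u;\sigma)=u'\,\theta_\sigma\wedge e_{\max(u)}$.
\end{Lem}
\begin{proof}
Expand the product, let $F$ index the factors from which the second summand is chosen, and move these summands to the right. The resulting term of $u\theta_\sigma$ is $(-1)^{s(\sigma;F)}u_F\,e_{\sigma\setminus F}\wedge e_{F^{(u)}}$, where
$$
s(\sigma;F)=|F|+\big|\{(a,b)\in F\times(\sigma\setminus F):a<b\}\big|.
$$
If $F$ is not sparse, then $e_{F^{(u)}}=0$. Also $s(\sigma;\emptyset)=0$. So let $F\ne\emptyset$ be sparse, and let $c$ and $D$ be as in Definition \ref{def:cycles}.

If $c\notin F$, deleting $c$ removes the $|F|$ pairs $(a,c)$, so it lowers $s$ by $|F|$. If $c\in F$, then $D$ is a final segment of $\sigma$ and $F\cap D=\{c\}$. Deleting $D$ removes one element of $F$ and exactly the pairs in $(F\setminus\{c\})\times(D\setminus\{c\})$, so it lowers $s$ by $(|D|-1)(|F|-1)+1$. Hence, on sparse sets, $s$ satisfies (\ref{eq:signs}) modulo $2$, and (\ref{eq:expand}) follows. For the last assertion, multiply (\ref{eq:expand}) on the right by $e_{\max(u)}/x_{\max(u)}$.
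\end{proof}

\begin{Prop}\label{prop:boundary}
For $u\in G(I)$ and $\sigma\subseteq A(u)$,
$$
\partial E(u;\sigma)\equiv(-1)^{|\sigma|}\,u\,e_\sigma\pmod{I_{<u}K_\bullet(\bx;S)}.
$$
\end{Prop}
\begin{proof}
We have $\partial\theta_k=x_k-x_k=0$, so the Leibniz rule gives
$$
\partial E(u;\sigma)=\partial\big(u'\,\theta_\sigma\wedge e_{\max(u)}\big)=(-1)^{|\sigma|}\,u\,\theta_\sigma.
$$
In (\ref{eq:expand}) the term with $F=\emptyset$ is $ue_\sigma$, and all other terms have their coefficient in $I_{<u}$ by Lemma \ref{lem:colon}(a).
\end{proof}

\begin{Thm}\label{thm:main}
Let $I\subsetneq S$ be $\bt$-spread strongly stable, and let $i\ge1$. The elements
$$
e(u;\sigma),\qquad u\in G(I),\quad \sigma\subseteq[\max(u)-1]\setminus\supp_\bt(u),\quad |\sigma|=i-1,
$$
are cycles, and their classes form a $K$-basis of $H_i(\bx;S/I)$.
\end{Thm}
\begin{proof}
Let $J$ be generated by an initial segment of the list $G(I)$. By Proposition \ref{prop:boundary}, each $E(v;\sigma)$ with $v\in G(J)$ and $\sigma\subseteq A(v)$ is a cycle modulo $J$. We show by induction on $|G(J)|$ that, for every $i\ge1$, those with $|\sigma|=i-1$ give a basis of $H_i(\bx;S/J)$. The case $J=I$ is the theorem.

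For $J=0$ the claim is that $H_i(\bx;S)=0$, which is (K2) with $A=\emptyset$. Otherwise, let $u$ be the last generator of $J$ and put $P=(x_k:k\in A(u))$. By Lemma \ref{lem:colon}(b), the sequence
$$
0\longrightarrow S/P\xrightarrow{\ \cdot u\ }S/I_{<u}\longrightarrow S/J\longrightarrow0
$$
is exact. By (K1) and Proposition \ref{prop:boundary}, its connecting map satisfies
$$
\delta[E(u;\sigma)]=(-1)^{|\sigma|}[e_\sigma]\qquad\text{for all }\sigma\subseteq A(u).
$$
By (K2), these images form a basis of $H_\bullet(\bx;S/P)$. So $\delta$ is surjective in every degree, and the long exact sequence breaks into the exact sequences
$$
0\longrightarrow H_i(\bx;S/I_{<u})\longrightarrow H_i(\bx;S/J)\xrightarrow{\ \delta\ }H_{i-1}(\bx;S/P)\longrightarrow0,\qquad i\ge1.
$$
Consider the classes $[E(v;\sigma)]$ with $|\sigma|=i-1$. Those with $v$ preceding $u$ form a basis of the left term, by induction, and those with $v=u$ map to a basis of the right term. Together they form a basis of the middle term.
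\end{proof}

\begin{Expl}\label{ex}\rm
Take $\bt=(2)$ and $I=(x_1x_3,x_1x_4,x_1x_5,x_2x_4,x_2x_5)\subset K[x_1,\dots,x_5]$. The last generator $u=x_2x_5$ has gaps $\{1\}$ and $\{4\}$. For $\sigma=\{1,4\}$ we get
\begin{align*}
E(u;\sigma)&=(x_2e_1-x_1e_2)\wedge e_4\wedge e_5,\\
\partial E(u;\sigma)&=(x_2e_1-x_1e_2)\wedge(x_5e_4-x_4e_5)\\
&=x_2x_5\,e_1\wedge e_4-x_2x_4\,e_1\wedge e_5-x_1x_5\,e_2\wedge e_4+x_1x_4\,e_2\wedge e_5.
\end{align*}
Only the first term of the boundary survives modulo $I_{<u}$. The four monomials $u_F$ label the vertices of a square, as in the complex of boxes of Nagel and Reiner \cite{NR}.

Up to sign and the names of the variables, $e(u;\sigma)$ is the cycle used by Dao and De Stefani \cite{DD} to show that bases of one-term cycles need not exist. The same happens here. In the multidegree of $x_1x_2x_4x_5$, the one-term elements of $K_3(\bx;S/I)$ are the scalar multiples of $x_ae_{\{1,2,4,5\}\setminus\{a\}}$, $a\in\{1,2,4,5\}$. None of these four elements is a cycle, because $x_1x_2,x_4x_5\notin I$.
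\end{Expl}

\begin{Rem}\rm
The auxiliary statement on partial sequences from the proof of \cite[Theorem 3.8]{F} was not needed above, but it can be recovered. Let $\by=x_j,\dots,x_n$ and $i\ge1$. The cycles $e(u;\sigma)$ with $u\in G(I)$, $\max(u)\ge j$, $\sigma\subseteq A(u)\cap[j,n]$ and $|\sigma|=i-1$ involve only $e_j,\dots,e_n$. We claim that their classes minimally generate $H_i(\by;S/I)$.

Repeat the induction with $\by$ in place of $\bx$. As in (K2), the $S$-module $H_\bullet(\by;S/P)$ is generated by the classes $[e_\sigma]$ with $\sigma\subseteq A(u)\cap[j,n]$. If $\max(u)\ge j$, these are the classes $\pm\delta[E(u;\sigma)]$. If $\max(u)<j$, the only non-zero homology is $H_0(\by;S/P)=S/(P,\by)$, and multiplication by $u$ embeds it in $S/(I_{<u},\by)$; hence $\delta=0$. In both cases, generation passes from $I_{<u}$ to $J$ by the long exact sequence. No generator is redundant, since $S$ acts on $H_i(\bx;S/I)$ through $K$ and the images there are linearly independent by Theorem \ref{thm:main}.
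\end{Rem}

\end{document}
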